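\documentclass[11pt]{amsart}

\usepackage{fullpage}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}

\def\C{{\mathbf C}}
\def\R{{\mathbf R}}
\def\Z{{\mathbf Z}}
\def\Q{{\mathbf Q}}
\def\A{{\mathbf A}}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GE}{GE}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\diag}{diag}

\def\g{{\mathfrak g}}
\def\h{{\mathfrak h}}
\def\k{{\mathfrak k}}
\def\p{{\mathfrak p}}
\def\n{{\mathfrak n}}
\def\m{{\mathfrak m}}
\def\vv{{\mathfrak v}}
\def\su{{\mathfrak{su}}}
\def\so{{\mathfrak{so}}}
\def\Wh{{\mathcal W}}
\def\Vm{{\mathbb V}}
\def\Om{{\mathcal O}}

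\allowdisplaybreaks

\begin{document}
\title{A short proof of the Fourier expansion of the minimal modular form on quaternionic $E_8$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} Let $G$ be the quaternionic form of $E_8$ over $\Q$. Pollack showed that the weight four Heisenberg Eisenstein series on $G$ specializes at $s=5$ to Gan's minimal modular form $\theta_{Gan}$, and he determined its Fourier expansion. We give a short proof of this theorem. Regularity at $s=5$ comes from one zero of an intertwining operator for $\SL_2$. The Fourier coefficients of rank at least two vanish because $|v|^{-10}$ is harmonic in twelve variables, and the remaining ones are read off from two Eisenstein series on $\SL_2$. The proof uses neither a Siegel--Weil formula nor any theorem about minimal representations. It yields Kim's weight four form on $E_7$ as a by-product.\end{abstract}
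\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
This paper gives a new proof of the main theorem of Pollack's paper \cite{PolE8}, which computes the Fourier expansion of a weight four modular form on $E_8$ constructed by Gan \cite{GanATM}. We begin with the definitions needed to state it.

Let $\Theta$ be the definite octonions over $\Q$, let $J=H_3(\Theta)$, and let $G=G_J$ be the associated group of type $E_8$ and real rank four. Its maximal compact subgroup $K=(\SU(2)\times E_7)/\mu_2$ acts on $\Vm=\Sym^8V_2\simeq\Vm^\vee$, where $V_2=\C x\oplus\C y$ is the standard representation of $\SU(2)$. A \emph{modular form of weight four} is a $\Vm$-valued automorphic form $\varphi$ on $G(\A)$ with $\varphi(gk)=k^{-1}\varphi(g)$ for $k\in K$ and $\mathcal D_4\varphi=0$. The first-order operator $\mathcal D_4$ is recalled in subsection \ref{subsec:notation}.

The Heisenberg parabolic $P=HN$ has Levi subgroup $H=\GE_7$, with similitude $\nu$. The quotient of $N$ by its center $N_0$ is Freudenthal's symplectic space $W=\Q\oplus J\oplus J^\vee\oplus\Q$, and we write $\bar n$ for the image of $n\in N$ in $W$. Constant terms are indicated by subscripts, so that
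\[\varphi_{N_0}=\varphi_N+\sum_{0\neq\omega\in W(\Q)}\varphi_\omega,\qquad \varphi_\omega(g)=\int_{N(\Q)\backslash N(\A)}\varphi(ng)\psi(-\langle\omega,\bar n\rangle)\,dn.\]
Here $\psi$ is the standard character of $\Q\backslash\A$, with $\psi_\infty(t)=e^{2\pi it}$. Put $r_0(Z)=(1,-Z,Z^\#,-\det Z)$ for $Z\in J_\C$. The elements of $H(\R)$ with $\nu>0$ act on the exceptional tube domain $\mathcal H\subseteq J_\C$ by $gr_0(Z)=j(g,Z)r_0(gZ)$.

The Fourier coefficients of a modular form are defined by the following result \cite[Theorem 1.2.1 and Corollary 1.2.3]{PolQDS}. Let $\omega\ne0$ and $\kappa(g)=\langle\omega,gr_0(i)\rangle$. If $\kappa$ has a zero on $H(\R)$, then $\varphi_\omega=0$, and we put $a_\omega=0$. Otherwise
\begin{equation}\label{eq:shape}\varphi_\omega(g_fg_\infty)=a_\omega(g_f)\Wh_{2\pi\omega}(g_\infty)\end{equation}
with $a_\omega(g_f)\in\C$, where for $n\in N(\R)$, $g\in H(\R)$ and $k\in K$,
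\[\Wh_{2\pi\omega}(ngk)=e^{2\pi i\langle\omega,\bar n\rangle}|\nu(g)|^5\,k^{-1}\sum_{v=-4}^4\left(\frac{|\kappa(g)|}{\kappa(g)}\right)^vK_v(2\pi|\kappa(g)|)\frac{x^{4+v}y^{4-v}}{(4+v)!(4-v)!}.\]
On $H(\R)$ the constant term has the form
\begin{equation}\label{eq:shape0}\varphi_N(g)=|\nu(g)|^5\left(\Phi(g)\frac{x^8}{8!}+\beta\frac{x^4y^4}{4!4!}+\Phi'(g)\frac{y^8}{8!}\right).\end{equation}
Here $\beta\in\C$; for $\nu(g)>0$ the function $j(g,i)^4\Phi(g)$ is a holomorphic modular form of weight four in the variable $gi\in\mathcal H$; and the prime denotes right translation by a fixed $w_0\in H(\R)$ of similitude $-1$.

Let $\Theta_0$ be Coxeter's order, $J_0=H_3(\Theta_0)$, and $W(\Z)=\Z\oplus J_0\oplus J_0^\vee\oplus\Z$. For a nonzero vector of $J_0$ or $W(\Z)$, let $\Delta(\cdot)$ be the largest integer dividing it. Kim's form \cite{Kim} is
\[H_{Kim}(Z)=\frac1{240}+\sum_{T\in J_0,\ T\geq0\text{ of rank one}}\sigma_3(\Delta(T))e^{2\pi i(T,Z)},\]
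and $\Phi_{Kim}$ is the left $H(\Z)$-invariant function on $H(\R)$ equal to $j(g,i)^{-4}H_{Kim}(gi)$ when $\nu(g)>0$. Finally, let $E(g,s)$ be the Eisenstein series of the flat, $\Vm$-valued, $K$-equivariant section of $Ind_{P(\A)}^{G(\A)}(|\nu|^s)$ that is spherical at all finite places. The induction is unnormalized, and the section is unique up to a scalar.

\begin{theorem}[Pollack]\label{thm:main} The series $E(g,s)$ is regular at $s=5$. Its value there is a nonzero modular form of weight four, and is a multiple of the residue at $s=24$. For a suitable multiple $\theta_{Gan}$ of this value, and for $n\in N(\R)$ and $g\in H(\R)$,
\begin{align*}\theta_{Gan,N_0}(ng)&=|\nu(g)|^5\left(\frac{\zeta(5)}{2^5\pi^4}\frac{x^4y^4}{4!4!}+\frac13\left(\Phi_{Kim}(g)\frac{x^8}{8!}+\Phi'_{Kim}(g)\frac{y^8}{8!}\right)\right)\\&\quad+\frac1{24}\sum_{\omega\in W(\Z)\text{ of rank one}}\sigma_4(\Delta(\omega))e^{2\pi i\langle\omega,\bar n\rangle}\Wh_{2\pi\omega}(g).\end{align*}
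\end{theorem}

This is \cite[Theorem 2.2.2 and Proposition 2.2.1]{PolE8}. Theorem 1.0.1 of that paper is the same formula multiplied by two.

The proof in \cite{PolE8} reaches $s=5$ from $s=24$. It combines Gan's analysis of the pole there \cite{GanATM} with the evaluation of an archimedean intertwining operator as a product of fifteen factors. It then quotes the minimality of a $p$-adic representation \cite{GS,MS} to remove the coefficients of higher rank, and Kim's theorem \cite{Kim} to identify the constant term. To find the rank one coefficients, it passes to $G_2$ by Gan's Siegel--Weil formula \cite{GanSW}, and applies a general Euler product theorem for convergent Heisenberg Eisenstein series, which it proves along the way.

None of these steps is needed here. Apart from classical facts, we use only the general theory of Eisenstein series and the formulas \eqref{eq:shape} and \eqref{eq:shape0}, all of which the original proof uses as well. Our argument has three parts.
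\begin{enumerate}
\item The constant term of $E(g,s)$ along the minimal parabolic has $24$ summands. Of these, $22$ begin with the same two rank one operators, whose product kills the section at $s=5$, and no later operator has a pole there. So $E(g,5)$ exists and inherits every differential equation of its section.
\item At $s=5$ the section is a contour integral of the functions $g\mapsto B(X,gY)^{-5}$, where $B$ is the invariant form and $X,Y$ are minimal nilpotent elements. This gives the equation $\mathcal D_4=0$, as well as second-order equations which force all Fourier coefficients to have rank at most one.
\item The two long simple roots give two copies of $\SL_2$. One supplies $\sigma_4$ and the other $\sigma_3$.
\end{enumerate}

Several ingredients have earlier sources. The formula for the section, the rank one operators, and the integrals of Lemma \ref{lem:integrals} appear in \cite{PolE8}; we derive what we need of them. Proving regularity by inspecting a constant term is standard, and is done for closely related series in \cite{PolSW}. The contour integral is a Penrose transform; see \cite{GW96,GNPP} for the twistor description of quaternionic representations. Our second-order operators lie in the Joseph ideal, so Lemma \ref{lem:harmonic} and Proposition \ref{prop:DE} are concrete versions, with direct proofs, of facts due to Joseph \cite{Jos} and Gross--Wallach \cite{GW94,GW96}. For related uses of such equations on split groups, see \cite{BV}. That the coefficients of a minimal form can be computed on an $\SL_2$ is familiar from the split case \cite{GRS,KP,GMV}. Subsection \ref{subsec:const} follows the classical treatment of singular holomorphic forms; compare \cite{Bai,Kri}.

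\subsection{Notation}\label{subsec:notation}
We use the model of $G$ in \cite[sections 2--6]{PolQDS}, but write $e,e'$ for the vectors called $e,f$ there. The Lie algebra is graded in degrees $2,1,0,-1,-2$ as
\[\g=\Q E_{13}\oplus(e\otimes W)\oplus\h\oplus(e'\otimes W)\oplus\Q E_{31},\qquad[e\otimes\omega,e\otimes\omega']=\langle\omega,\omega'\rangle E_{13}.\]
The first two summands make up $\n$. The adjoint action is written $gX$, and $pE_{13}=\nu(p)E_{13}$ for $p\in P$. The invariant form $B$ has $B(E_{13},E_{31})=1$ and $B(e\otimes\omega,e'\otimes\omega')=-\langle\omega,\omega'\rangle$. In turn, $\h$ is graded in degrees $1,0,-1$. Its degree one part $n_L(J)\simeq J$ generates the translations of $\mathcal H$. We put $\omega_0=(0,0,0,1)$ and $E_{23}=e\otimes\omega_0$. The rank one elements of $W(\Q)$ form the orbit of $\omega_0$ under $H^1(\Q)$, where $H^1=\ker\nu$.

The integral structure on $G$ is the one attached to $J_0$. Each $G(\Z_p)$ is hyperspecial, and $\g(\Z)\cap\n=\Z E_{13}\oplus e\otimes W(\Z)$. Let $\|\cdot\|_p$ be the norm on $\g(\Q_p)$ with unit ball $\g(\Z_p)$.

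The rational root system of $G$ is of type $F_4$. The simple roots $\alpha_1,\alpha_2$ are long, of multiplicity $1$, and $\alpha_3,\alpha_4$ are short, of multiplicity $8$. We choose the minimal parabolic $P_0\subseteq P$, with unipotent radical $U$, so that $U_H=U\cap H$ fixes $\omega_0$ and the root spaces of $\alpha_1,\alpha_2$ are spanned by $e\otimes(1,0,0,0)$ and $n_L(e_{33})$. Write $\SL_2^{(1)},\SL_2^{(2)}$ for the corresponding subgroups. The first acts on $\Q E_{13}\oplus\Q E_{23}$ by its standard representation. The second acts on $\diag(\tau_1,\tau_2,\tau)\in\mathcal H$ through $\tau$, with $j$ the usual factor of automorphy.

In the complexified Cartan decomposition $\g_\C=\k\oplus\p$ one has $\p=V_2\otimes W'$, with $W'$ of dimension $56$. If $X_a,X^a$ are $B$-dual bases of $\p$, then $\mathcal D_4\varphi$ is the second component of
\[\sum_aX_a\varphi\otimes X^a\in\Vm\otimes\p=(\Sym^9V_2\otimes W')\oplus(\Sym^7V_2\otimes W').\]
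Elements of $U(\g_\C)$ act by right differentiation unless we say otherwise.

\section{The Eisenstein series, and statement of results}
In this section we write down the inducing section, list the general facts that we quote, and restate Theorem \ref{thm:main} in the form in which it will be proved.

\subsection{The inducing section}\label{subsec:section}
The complexification of the factor $\su_2$ of the Lie algebra of $K$ is a root $\mathfrak{sl}_2$ of $\g_\C$. By \cite[section 5.1]{PolQDS} it has the standard basis
\[e_\ell=\tfrac14(ie+e')\otimes r_0(i),\qquad f_\ell=\tfrac14(ie-e')\otimes r_0(-i),\qquad h_\ell=[e_\ell,f_\ell]\in\tfrac i2(E_{13}-E_{31})+\h_\C.\]
It is identified with $\Sym^2V_2$ by $e_\ell=x^2$, $h_\ell=-2xy$, $f_\ell=-y^2$. Let
\[q(X)=4B(X,f_\ell)e_\ell+2B(X,h_\ell)h_\ell+4B(X,e_\ell)f_\ell.\]
This is four times the orthogonal projection to $\su_2$, so it is $K$-equivariant. Give $\su_2$ the invariant norm $|ax^2+bxy+cy^2|^2=ac-b^2/4$. For $X=e\otimes\omega+tE_{13}\in\n(\R)$ and $\kappa=\langle\omega,r_0(i)\rangle$, the definitions give\footnote{The corresponding formula in \cite{PolE8} has $-\kappa$ in place of $\kappa$. Nothing below depends on this sign.}
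\begin{equation}\label{eq:q}q(X)=\bar\kappa x^2+2itxy+\kappa y^2,\qquad|q(X)|^2=|\kappa|^2+t^2.\end{equation}
The circle $\SO(2)\subseteq\SL_2^{(2)}(\R)$ fixes $E_{13}$ and acts on $r_0(i)$ with weight $\pm1$. By \eqref{eq:q}, the monomials $x^8,x^7y,\ldots,y^8$ therefore have weights $4,3,\ldots,-4$ for a suitable orientation of this circle.

The map $q$ has no zero on $G(\R)E_{13}=K\R^\times E_{13}$. For $X\in G(\A)E_{13}$ we may thus define
\[F_s(X)=\frac{q(X_\infty)^4}{|q(X_\infty)|^{s+4}}\prod_p\|X_p\|_p^{-s},\qquad f_s(g)=F_s(g^{-1}E_{13}).\]
Since $F_s(tX)=|t|^{-s}F_s(X)$ for $t\in\A^\times$, the function $f_s$ is the section of the introduction, normalized by $f_s(1)=16x^4y^4$. We take $E(g,s)=\sum_{\gamma\in P(\Q)\backslash G(\Q)}f_s(\gamma g)$, and abbreviate $F=F_5$ and $f=f_5$.

\subsection{General facts about Eisenstein series}
Normalize the long roots to have $(\alpha,\alpha)=2$. The half sum $\rho$ of the positive roots, counted with multiplicity, has $(\rho,\alpha_j)=1,1,4,4$. Let $I(\lambda)$ be the space of functions $\phi:G(\A)\to\Vm$ with $\phi(pgk)=p^{\lambda+\rho}k_\infty^{-1}\phi(g)$ for $p\in P_0(\A)$ and $k\in KG(\widehat\Z)$. Evaluation at $1$ identifies every $I(\lambda)$ with $\Vm^{K\cap P_0(\R)}$. We have $f_s\in I(\lambda_s)$, where $\lambda_s=s\nu-\rho$ and $(\nu,\alpha_j)=1,0,0,0$. Let $M(w):I(\lambda)\to I(w\lambda)$ be the global intertwining operator, and put $M_j=M(w_j)$ for the simple reflection $w_j$.

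We quote the following from Langlands' theory; see \cite{Lan} and \cite[I.3, II.1, IV.1]{MW}.
\begin{enumerate}
\item[(E1)] $E(g,s)$ and the $M(w)$ continue meromorphically, and $M(w)$ is the product of the $M_j$ along a reduced word for $w$. One has $E_U(g,s)=\sum_wM(w)f_s(g)$, summed over the $w$ with $w\alpha_j>0$ for $j=2,3,4$. For the longest such element $w_*$, the section $M(w_*)f_s$ lies in $Ind_P^G(|\nu|^{29-s})$, and its Eisenstein series is again $E(g,s)$.
\item[(E2)] Let $Q\supseteq P_0$ be a parabolic with unipotent radical $U_Q$. An automorphic form on $U_Q(\A)Q(\Q)\backslash G(\A)$ is \emph{concentrated on $P_0$} if, whenever $P_0\subsetneq Q'\subseteq Q$, its constant term along $Q'$ is orthogonal to the cusp forms on the Levi subgroup of $Q'$. Eisenstein series induced from characters have this property, and so do their Laurent coefficients, right derivatives and constant terms. A form concentrated on $P_0$ vanishes if its constant term along $U$ does.
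\end{enumerate}

\subsection{The precise statement}
Put
\[C=8!\cdot\frac{32\pi^4}{105\,\zeta(5)}=\frac{12288\,\pi^4}{\zeta(5)}.\]

\begin{theorem}\label{thm:again} The series $E(g,s)$ is regular at $s=5$. The value $\theta=E(\cdot,5)$ is a modular form of weight four, and a nonzero multiple of $\mathrm{Res}_{s=24}E(\cdot,s)$. In the notation of \eqref{eq:shape} and \eqref{eq:shape0}:
\begin{enumerate}
\item $a_\omega(1)=C\sigma_4(\Delta(\omega))$ if $\omega\in W(\Z)$ has rank one, and $a_\omega(1)=0$ for all other $\omega\neq0$;
\item $\beta=\frac{3\zeta(5)}{4\pi^4}C$ and $\Phi=8C\,\Phi_{Kim}$.
\end{enumerate}
\end{theorem}

Theorem \ref{thm:main} follows, with $\theta_{Gan}=\theta/(24C)$.

\section{The inducing section at $s=5$}
This section concerns $f$ alone. We evaluate two integrals in one variable, and then find the differential equations that $f$ satisfies.

\subsection{Two integrals}
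\begin{lemma}\label{lem:integrals} One has
\begin{equation}\label{eq:M1}M_1f(1)=\int_\A F(E_{23}+tE_{13})\,dt=\frac C{30}\cdot\frac{x^8+y^8}{8!}.\end{equation}
If $\omega\in W(\Q)$ has rank one and $\kappa=\langle\omega,r_0(i)\rangle$, then the coefficient of $x^8/8!$ in
\[\int_\A F(e\otimes\omega+tE_{13})\psi(-t)\,dt\]
is $C\sigma_4(\Delta(\omega))(|\kappa|/\kappa)^4K_4(2\pi|\kappa|)$ when $\omega\in W(\Z)$, and is $0$ otherwise.
\end{lemma}
\begin{proof} If $\|e\otimes\omega\|_p=p^{-m}$, the factor of $F(e\otimes\omega+tE_{13})$ at $p$ is
\[\max(p^{-m},|t|_p)^{-5}=(1-p^{-5})\sum_{k\leq m}p^{5k}\mathbf 1_{p^k\Z_p}(t).\]
Its integral is $(1-p^{-5})\sum_{k\le m}p^{4k}$, and its integral against $\psi_p(-t)$ is $(1-p^{-5})\sum_{0\le k\le m}p^{4k}$. So the finite places contribute $\zeta(4)/\zeta(5)$ to the first integral. To the second they contribute $\sigma_4(\Delta(\omega))/\zeta(5)$ if $\omega$ is integral, and $0$ if not.

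At the real place we use \eqref{eq:q}. For $\omega_0$ we have $\kappa=-1$. The integrals $\int_\R t^{2k}(1+t^2)^{-9/2}dt$ for $k=0,1,2$ are $\frac{96}{105},\frac{16}{105},\frac{12}{105}$, whence
\[\int_\R\frac{(x^2-2itxy+y^2)^4}{(1+t^2)^{9/2}}\,dt=\frac{32}{35}\left((x^2+y^2)^4-4x^2y^2(x^2+y^2)^2+2x^4y^4\right)=\frac{32}{35}(x^8+y^8).\]
With $\zeta(4)=\pi^4/90$ this gives \eqref{eq:M1}. For the second integral, Basset's formula for $K_4$ shows that the real place contributes to the coefficient of $x^8$ the factor
\[\bar\kappa^4\int_\R\frac{e^{-2\pi it}\,dt}{(|\kappa|^2+t^2)^{9/2}}=\frac{32\pi^4}{105}\left(\frac{|\kappa|}{\kappa}\right)^4K_4(2\pi|\kappa|).\qedhere\]
\end{proof}

\subsection{Some harmonic functions}\label{subsec:harmonic}
Here the roots are those of $\g_\C$, for a Cartan subalgebra containing the Lie algebra of the maximal split torus. Let $\mu$ be a sum of two orthogonal roots. The Weyl group is transitive on such vectors, so we can choose coordinates in which $\mu=2\epsilon_1$ and the roots are the vectors $\pm\epsilon_j\pm\epsilon_k$ and half of the vectors $\frac12(\pm1,\ldots,\pm1)$.

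The roots $\gamma$ with $(\gamma,\mu)=2$ are the $\epsilon_1\pm\epsilon_j$ with $j\geq2$. Their root vectors span an abelian subalgebra $\vv$. It is the standard representation of the $\so_{14}$ whose roots are orthogonal to $\mu$. With suitably scaled root vectors $X_\gamma$, its invariant Laplacian is
\[\square_\mu=\sum_{j=2}^8X_{\epsilon_1+\epsilon_j}X_{\epsilon_1-\epsilon_j}\in U(\g_\C).\]
Thus $\square_\mu$ has one term $X_\gamma X_{\gamma'}$, with commuting factors, for each pair of roots with $\gamma+\gamma'=\mu$. Let $\mathcal S$ be the set of all $G(\C)$-conjugates of the $\square_\mu$. Let $\Om\subseteq\g_\C$ be the minimal nilpotent orbit, which contains all root vectors.

\begin{lemma}\label{lem:harmonic} For $X,Y\in\Om$, every element of $\mathcal S$ annihilates the function $g\mapsto B(X,gY)^{-5}$, wherever on $G(\C)$ it is defined.\end{lemma}
\begin{proof} We have $B(X,ga\exp(v)a^{-1}Y)=B((ga)^{-1}X,\exp(v)a^{-1}Y)$ for $a\in G(\C)$. It therefore suffices to show, for all $X,Y\in\Om$, that the polynomial $h(v)=B(X,\exp(v)Y)$ on $\vv$ satisfies
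\begin{equation}\label{eq:harm}h^7\,\square_\mu(h^{-5})=0.\end{equation}
Once expanded, the left side is a polynomial in $X$, $Y$ and $v$.

First take $X_0=X_{-\epsilon_1+\epsilon_2}$ and $Y_0=X_{-\epsilon_1-\epsilon_2}$, and let $t_j^\pm$ be the coordinate of $v$ along $X_{\epsilon_1\pm\epsilon_j}$. The grading by $\mu$ shows that $h$ is a quadratic form. It is independent of $t_2^\pm$, because $X_{\epsilon_1+\epsilon_2}$ commutes with $X_0$ and $X_{\epsilon_1-\epsilon_2}$ commutes with $Y_0$. It is invariant under the $\so_{12}$ on the indices $3,\ldots,8$, which commutes with both. Hence $h$ is a multiple of $h_0=\sum_{j=3}^8t_j^+t_j^-$. Now \eqref{eq:harm} follows from
\[\square_\mu(h_0^{-a})=a(a+1)h_0^{-a-1}-6ah_0^{-a-1}=a(a-5)h_0^{-a-1}.\]

Let $R$ be the parabolic subgroup of $G(\C)$ whose roots are the $\gamma=(\gamma_1,\ldots,\gamma_8)$ with $\gamma_1\geq0$. It normalizes $\vv$ and rescales $\square_\mu$. For $r\in R$ and $v'\in\vv$, passing to the pair $(rX_0,r\exp(v')Y_0)$ replaces $h(v)$ by $h(r^{-1}v+v')$, so \eqref{eq:harm} holds for these pairs too. They are dense in the irreducible variety $\Om\times\Om$ provided that the differential
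\[\mathrm{Lie}(R)\oplus\vv\to[\g_\C,X_0]\oplus[\g_\C,Y_0],\qquad(A,v')\mapsto([A,X_0],[A+v',Y_0])\]
is onto. To check this, note that the Cartan subalgebra scales $X_0$ and $Y_0$ independently. A root vector $X_\gamma$ moves $X_0$ exactly when $\gamma_1>\gamma_2$, and moves $Y_0$ exactly when $\gamma_1>-\gamma_2$. The nonzero coordinates of a root have equal absolute values. So if $X_\gamma$ moves one of $X_0,Y_0$, then $\gamma_1\geq0$ and $X_\gamma\in\mathrm{Lie}(R)$. If it moves both, then $(\gamma_1,\gamma_2)=(1,0)$ and $X_\gamma\in\vv$. In all cases $([X_\gamma,X_0],0)$ and $(0,[X_\gamma,Y_0])$ lie in the image, as required.
\end{proof}

\subsection{The differential equations}
\begin{proposition}\label{prop:DE} The section $f$ is annihilated by $\mathcal D_4$ and by every element of $\mathcal S$.\end{proposition}
\begin{proof} The statement concerns only the factor of $f$ on $G(\R)$. This factor is real analytic and $G(\R)$ is connected, so we may work near $g=1$. Put $\eta=x+\tau y$. Then $\eta^2\in\Sym^2V_2$ is a nonzero nilpotent element of a root $\mathfrak{sl}_2$, so $\eta^2\in\Om$. Since $B(E_{13},\eta^2)=i\tau/2$, the integral
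\[\tilde f(g)=\oint_{|\tau|=1}\frac{\eta^8\,d\tau}{B(E_{13},g\eta^2)^5}\]
is defined near $g=1$, and $\tilde f(1)$ is a nonzero multiple of $x^4y^4$.

If we write $d\tau=\det(\eta,d\eta)$, the integrand is homogeneous of degree $8+2-10=0$ in $\eta$, so it is a meromorphic one-form on $\mathbf P(V_2)$. For $k\in K$ near $1$, the substitution $\eta\mapsto k^{-1}\eta$ and Cauchy's theorem give $\tilde f(k)=k^{-1}\tilde f(1)$. Also $\tilde f(pk)=\nu(p)^5\tilde f(k)$ for $p\in P(\R)$ near $1$. Hence $f$ is a constant multiple of $\tilde f$ near $1$.

The assertion about $\mathcal S$ now follows from Lemma \ref{lem:harmonic}. For $\mathcal D_4$, let $X_\p$ be the $\p$-component of $X=g^{-1}E_{13}$. Invariance of $B$ gives $\sum_aB(X,[X_a,\eta^2])X^a=[\eta^2,X_\p]$, and so
\[\sum_aX_a\tilde f\otimes X^a=-5\oint_{|\tau|=1}\frac{\eta^8\otimes[\eta^2,X_\p]}{B(X,\eta^2)^6}\,d\tau.\]
The nilpotent element $\eta^2$ maps $V_2$ onto $\C\eta$, so $[\eta^2,X_\p]\in\eta\otimes W'$. The integrand thus lies in $\Sym^9V_2\otimes W'$, and $\mathcal D_4f=0$.
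\end{proof}

\section{The minimal modular form}
We now prove Theorem \ref{thm:again}. The first subsection shows that $\theta$ exists and is a modular form. The others compute its Fourier expansion.

\subsection{The Eisenstein series at $s=5$}
Put $\xi(z)=\pi^{-z/2}\Gamma(z/2)\zeta(z)$. On the real line $\xi$ has no zeros, and its only poles are simple ones at $0$ and $1$. Put also
\[b_0(z)=1,\qquad b_1(z)=\frac{1-z}{1+z},\qquad b_2(z)=\frac{(1-z)(3-z)}{(1+z)(3+z)}.\]

\begin{lemma}\label{lem:rankone} Let $\phi\in I(\lambda)$ and $z=(\lambda,\alpha_j)$.
\begin{enumerate}
\item If $j=1,2$, then $\phi(1)$ is a sum of vectors of weights $0,\pm2,\pm4$ for $\SO(2)\subseteq\SL_2^{(j)}(\R)$. The operator $M_j$ multiplies the part of weight $\pm2k$ by $b_k(z)\xi(z)/\xi(z+1)$.
\item If $j=3,4$, then up to an entire factor without zeros, $M_j$ is the scalar
\[b_2(z)\frac{\xi(z)\xi(z-3)}{\xi(z+1)\xi(z+4)}.\]
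\end{enumerate}
In particular, $M_j$ is holomorphic and invertible at all real $z\leq-5$, and also at $z=-1$ if $j=3,4$.
\end{lemma}
\begin{proof} (1) The two circles are conjugate in $K$, so by subsection \ref{subsec:section} both have weights $-4,\ldots,4$ on $\Vm$. Only even weights occur in $\phi(1)$, because $-1\in\SO(2)$ lies in $P_0(\R)$. The finite places contribute $\zeta(z)/\zeta(z+1)$. After the substitution $t=\cot u$, the real place contributes
\[\int_0^\pi(\sin u)^{z-1}e^{\pm2iku}\,du=b_k(z)\frac{\sqrt\pi\,\Gamma(z/2)}{\Gamma((z+1)/2)}.\]

(2) The integral takes place in a group $\Spin(9,1)$ that is split at every finite place. Its compact subgroup $\Spin(9)$ acts trivially on $\Vm$, since $K$ acts through $\SO(3)$. Up to normalization, the real place therefore contributes $\int_{\R^8}(1+|u|^2)^{-z-4}du=\pi^4\Gamma(z)/\Gamma(z+4)$. At a finite place, the eight roots above $\alpha_j$ have parameters $z+d$ with $d=0,0,\pm1,\pm2,\pm3$; the shifts come from the half sum of positive roots of the anisotropic kernel $D_4$. The Gindikin--Karpelevich formula gives
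\[\prod_d\frac{\zeta(z+d)}{\zeta(z+d+1)}=\frac{\zeta(z)\zeta(z-3)}{\zeta(z+1)\zeta(z+4)}.\]
Rewriting the product of the two contributions in terms of $\xi$ gives (2).

The last assertion is read off from (1) and (2). At $z=-1$, the pole of $\xi(z+1)$ cancels that of $b_2(z)$.
\end{proof}

\begin{proposition}\label{prop:regular} The series $E(g,s)$ is regular at $s=5$, and $\theta=E(\cdot,5)$ has constant term
\begin{equation}\label{eq:CT}\theta_U=f+M_1f.\end{equation}
Moreover, $E(g,s)$ has a simple pole at $s=24$, with residue a nonzero multiple of $\theta$.
\end{proposition}
\begin{proof} Let $w\neq1,w_1$ occur in (E1). A reduced word for $w$ must end in $w_1$, and then in $w_2w_1$, because $w_3$ and $w_4$ commute with $w_1$. Thus $M(w)=M'M_2M_1$, with $M'$ a product of operators $M_j$. The factors of $M(w)$ correspond to the distinct positive roots $\gamma$ that $w$ makes negative, all of which are roots of $N$. The factor for $\gamma=\sum n_j\alpha_j$ belongs to a simple root of the same length as $\gamma$, and has parameter
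\[z=(\lambda_s,\gamma)=n_1(s-1)-n_2-4n_3-4n_4.\]
Set $s=5$. The factors $M_1$ and $M_2$ correspond to $\alpha_1$ and $\alpha_1+\alpha_2$, with $z=4$ and $z=3$. The short root $\alpha_1+\alpha_2+\alpha_3$ has $z=-1$. The other twelve roots of $N$ have $n_2\geq1$ and $n_3+n_4\geq n_1+1$, so they have $z\leq-5$. By Lemma \ref{lem:rankone}, all of $M'$, $M_2$, $M_1$ are holomorphic at $s=5$.

By \eqref{eq:M1}, the vector $M_1f(1)$ is a multiple of $x^8+y^8$, whose weights for the circle in $\SL_2^{(2)}(\R)$ are $\pm4$. As $b_2(3)=0$, we obtain
\[M_2M_1f=0.\]
Hence $M(w)f_s$ vanishes at $s=5$, and $E_U(g,s)$ is regular there, with value $f+M_1f$. If $E(g,s)$ had a pole at $s=5$, its leading coefficient would have constant term zero, contradicting (E2). This proves the first assertion. Also $\theta\neq0$, since $f(1)$ and $M_1f(1)$ are linearly independent.

By (E1) and the uniqueness of the section, $M(w_*)f_s=m(s)f_{29-s}$ and $E(g,s)=m(s)E(g,29-s)$ for a scalar function $m$. We have just seen that $m(5)=0$. The operators $M'$ and $M_1$ are invertible at $s=5$, and $M_2^{-1}$ has only a simple pole, so this zero is simple. The last assertion follows.
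\end{proof}

\begin{corollary}\label{cor:DE} The form $\theta$ is annihilated by $\mathcal D_4$ and by $\mathcal S$. In particular, it is a modular form of weight four.\end{corollary}
\begin{proof} Let $D$ be one of these operators. The integral defining $M_1$ converges absolutely at $z=4$, so it commutes with right differentiation. Thus $(D\theta)_U=Df+M_1Df$, which is $0$ by Proposition \ref{prop:DE}. By (E2), $D\theta=0$.\end{proof}

\subsection{The Fourier coefficients of higher rank}
We may now apply \eqref{eq:shape} and \eqref{eq:shape0} to $\theta$. Because $\theta$ is right $G(\widehat\Z)$-invariant, $\Phi$ is left $H(\Z)$-invariant. For $\nu(g)>0$ we can therefore write
\[\Phi(g)=j(g,i)^{-4}A(gi),\qquad A(Z)=\sum_{T\in J_0,\ T\geq0}c(T)e^{2\pi i(T,Z)}.\]

\begin{proposition}\label{prop:rank} If $\omega\in W(\Q)$ has rank at least two, then $\theta_\omega=0$. If $T\in J_0$ has rank at least two, then $c(T)=0$.\end{proposition}
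\begin{proof} Right derivatives commute with integration on the left, so $\mathcal S$ annihilates $\theta_\omega$ and $\theta_N$. Differentiating on the left by $D\in\mathcal S$ at the point $g$ is the same as differentiating on the right by $\Ad(g_\infty^{-1})D\in\mathcal S$. So $\mathcal S$ also annihilates these functions when it acts on the left, as it will for the rest of this proof.

Choose $\mu$ to be a sum of two orthogonal roots occurring in $e\otimes W_\C$. In each term $X_\gamma X_{\gamma'}$ of $\square_\mu$, the degrees of the two factors add up to $2$. Either one factor is a multiple of $E_{13}$, which kills $\theta_\omega$, or both lie in $e\otimes W_\C$. An element $e\otimes\omega'$ multiplies $\theta_\omega$ by $2\pi i\langle\omega,\omega'\rangle$. Hence $\square_\mu$ multiplies $\theta_\omega$ by $Q(\omega)$, where $Q$ is a quadratic form on $W_\C$, nonzero by the choice of $\mu$. The same applies to the $H^1(\C)$-conjugates of $\square_\mu$. If $\theta_\omega\neq0$, it follows that $\omega$ is a common zero of a nonzero $E_7$-stable space of quadratic forms.

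Next choose $\mu$ to be a sum of two orthogonal roots occurring in $n_L(J_\C)$. Now the degrees add up to $0$. Either one factor lies in $\n_\C$, which kills $\theta_N$, or both lie in $\h_\C$. In the second case the grading of $\h$ forces both into $n_L(J_\C)$. So $A$ is annihilated by a nonzero homogeneous second-order operator with constant coefficients, and likewise by its conjugates under the group $E_6(\C)$ that preserves the determinant on $J_\C$. If $c(T)\neq0$, it follows that $T$ is a common zero of a nonzero $E_6$-stable space of quadratic forms.

The quadratic forms on $W_\C$ and on $J_\C$ decompose into irreducible representations as $\mathbf{1463}\oplus\mathbf{133}$ and $\mathbf{351}\oplus\mathbf{27}$. A nonzero stable subspace contains one of the two summands. Since $W_\C$ and $J_\C$ are minuscule, the larger summand contains the squares of all the weight coordinates, and its only common zero is $0$. The smaller summand consists of the coordinates of the equivariant quadratic map $W\to\mathfrak e_7$, respectively of $T\mapsto T^\#$. Its common zeros are the elements of rank at most one.
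\end{proof}

\subsection{The Fourier coefficients of rank one}
\begin{proposition}\label{prop:rankone} If $\omega\in W(\Q)$ has rank one and $g\in G(\A)$, then
\[\theta_\omega(g)=\int_\A F(g^{-1}(e\otimes\omega+tE_{13}))\psi(-t)\,dt.\]
\end{proposition}
\begin{proof} Both sides are unchanged when $(\omega,g)$ is replaced by $(\gamma\omega,\gamma g)$ with $\gamma\in H^1(\Q)$, so we may take $\omega=\omega_0$. Let $P_1$ be the parabolic generated by $P_0$ and $\SL_2^{(1)}$, and let $U_1$ be its unipotent radical. The sum $\sum_{\gamma\in P_0(\Q)\backslash P_1(\Q)}f(\gamma g)$ is an absolutely convergent $\SL_2$ Eisenstein series, with constant term $f+M_1f$. By \eqref{eq:CT} and (E2), it equals $\theta_{U_1}$. Its terms are indexed by the lines in $\Q E_{13}\oplus\Q E_{23}$, so
\begin{equation}\label{eq:U1}\theta_{U_1}(g)=f(g)+\sum_{t\in\Q}F(g^{-1}(E_{23}+tE_{13})).\end{equation}

Integrate \eqref{eq:U1} against $\psi(-\langle\omega_0,\bar n\rangle)$, with $n$ in the adelic quotient of the root group of $\alpha_1$. Since $n^{-1}E_{23}=E_{23}+\langle\omega_0,\bar n\rangle E_{13}$, the right side unfolds to the integral in the proposition. The left side becomes
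\[\int_{U_H(\Q)\backslash U_H(\A)}\theta_{\omega_0}(ug)\,du.\]
The group $U_H$ fixes $\omega_0$. So $\theta_{\omega_0}$ is left invariant under $U_H(\Q)$ by automorphy, and under $U_H(\R)$ by \eqref{eq:shape}. As $U_H(\Q)U_H(\R)$ is dense in $U_H(\A)$, the last integral is $\theta_{\omega_0}(g)$.
\end{proof}

\subsection{The constant term}\label{subsec:const}
\begin{proposition}\label{prop:Kim} One has $A=240\,c(0)H_{Kim}$.\end{proposition}
\begin{proof} Letting $\tau_1,\tau_2\to i\infty$ in $A(\diag(\tau_1,\tau_2,\tau))$ shows that $\sum_{m\geq0}c(me_{33})e^{2\pi im\tau}$ is a modular form of weight four for $\SL_2(\Z)$. The space of these is spanned by the Eisenstein series, so $c(me_{33})=240\,c(0)\sigma_3(m)$ for $m\geq1$. By Proposition \ref{prop:rank}, it remains to show that $c(T)=c(\Delta(T)e_{33})$ for $T\geq0$ of rank one in $J_0$.

Consider the permutations of the three indices, and the maps $T\mapsto u^*Tu$, where $u=1+be_{jk}$ with $j\ne k$ and $b\in\Theta_0$. These preserve $J_0$, the determinant and positivity \cite{Bai}. They come from elements of $H^1(\Z)$ with trivial factor of automorphy, so they preserve $c(T)$ as well as $\Delta(T)$ and the rank. Choose $T$ of least trace in its orbit under the group they generate.

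Since $T^\#=0$, we have $|T_{jk}|^2=T_{jj}T_{kk}$. Suppose that $0<T_{jj}\leq T_{kk}$ for some $j\neq k$. The order $\Theta_0$ is the $E_8$ lattice scaled to have minimum $1$, so its covering radius is $1/\sqrt2$. We can thus choose $b$ with $|T_{jk}+T_{jj}b|^2\leq T_{jj}^2/2$. The corresponding map replaces $T_{kk}$ by a number at most $T_{jj}/2$, and fixes the other diagonal entries. This contradicts the choice of $T$. So $T$ has a single nonzero entry, and after a permutation $T=\Delta(T)e_{33}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:again}}
Proposition \ref{prop:regular} and Corollary \ref{cor:DE} give the regularity, the relation to the residue, and the modularity. By Proposition \ref{prop:rank}, $a_\omega=0$ when $\omega$ has rank at least two. For $\omega$ of rank one, compare the coefficients of $x^8/8!$ in $\theta_\omega(1)=a_\omega(1)\Wh_{2\pi\omega}(1)$. Proposition \ref{prop:rankone} and Lemma \ref{lem:integrals} then give part (1).

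For part (2), average \eqref{eq:shape0} over $U_H(\Z)\backslash U_H(\R)$. On $U_H(\R)$ both $\nu$ and $j(\cdot,i)$ equal $1$, and this group contains all translations of $\mathcal H$. So the coefficients of $x^8/8!$ and $x^4y^4/(4!4!)$ in $\theta_U(1)$ are $c(0)$ and $\beta$. On the other hand, \eqref{eq:CT} and \eqref{eq:M1} give
\[\theta_U(1)=16x^4y^4+\frac C{30}\cdot\frac{x^8+y^8}{8!}.\]
Therefore $\beta=16\cdot4!\cdot4!=9216=\frac{3\zeta(5)}{4\pi^4}C$ and $c(0)=C/30$. By Proposition \ref{prop:Kim}, $A=8C\,H_{Kim}$. In particular $H_{Kim}$ is modular, which we have not assumed.

Thus $\Phi=8C\,\Phi_{Kim}$ where $\nu>0$. Both sides are left invariant under $H(\Z)$, which contains the element $(a,b,c,d)\mapsto(a,-b,c,-d)$ of similitude $-1$. So they agree on all of $H(\R)$. This proves Theorem \ref{thm:again}, and with it Theorem \ref{thm:main}. \qed

\end{document}
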